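\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\BC}{\mathbb C} \nc{\BG}{\mathbb G} \nc{\BO}{\mathbb O}
\nc{\CS}{\mathcal S} \nc{\scrX}{\mathscr X} \nc{\scrY}{\mathscr Y}
\nc{\fb}{\mathfrak b} \nc{\fg}{\mathfrak g} \nc{\fh}{\mathfrak h}
\nc{\fk}{\mathfrak k} \nc{\fl}{\mathfrak l} \nc{\fs}{\mathfrak s}
\nc{\ft}{\mathfrak t} \nc{\fu}{\mathfrak u} \nc{\sg}{\mathsf g}
\nc{\fM}{\mathfrak M} \nc{\fP}{\mathfrak P} \nc{\fR}{\mathfrak R}
\nc{\fgl}{\mathfrak{gl}} \nc{\osp}{\mathfrak{osp}}
\nc{\GL}{\mathrm{GL}} \nc{\SO}{\mathrm{SO}} \nc{\Sp}{\mathrm{Sp}}
\nc{\Irr}{\on{Irr}} \nc{\Ad}{\on{Ad}} \nc{\eps}{\epsilon}

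\begin{document}

\title[Lagrangian subvarieties via torus fixed points]
{Lagrangian subvarieties of hyperspherical varieties via torus fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkelberg, Ginzburg and Travkin compared the zero levels of the Borel moment
maps on a hyperspherical equivariant slice and on its dual, the odd part of a
basic classical Lie superalgebra. Both levels are Lagrangian, and they have
equally many irreducible components. We give a short uniform proof. Each
component is labelled by a subtorus of the maximal torus, and the subtori
arising on the two sides annihilate each other.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Zero moment levels of dual varieties}
Let $G$ be a connected complex reductive group with a Borel subgroup $B$. For a
hamiltonian $G$-variety $\scrX$ with moment map $\mu\colon\scrX\to\fg^*$, put
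$\Lambda_\scrX=\mu^{-1}(\fb^\perp)$. Suppose that $G\circlearrowright\scrX$ and
$G^\vee\circlearrowright\scrX^\vee$ are dual hyperspherical varieties in the
sense of D.~Ben-Zvi, Y.~Sakellaridis and A.~Venkatesh~\cite{bzsv}.
M.~Finkelberg, V.~Ginzburg and R.~Travkin predict
in~\cite[Conjecture 1.1.1]{fgt} that $\Lambda_\scrX$ and $\Lambda_{\scrX^\vee}$
are Lagrangian and have the same number of irreducible components. Their main
result confirms this, and finds the number, for the equivariant slices
of~\cite{fu} dual to the basic classical Lie superalgebras. The case of $\fg(3)$
is due to N.~Kononenko~\cite{k}. The purpose of this note is to give a simpler
proof of the whole result, including the case of $\fg(3)$.

\subsection{Equivariant slices, superalgebras and placements}
\label{statement}
The pairs in question are listed in Table~\ref{tab}. In each row $G=K\times H$,
the subgroup $H\subset K$ centralizes an $\mathfrak{sl}_2$-triple $(e,h,f)$ in
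$\fk$, and
\[\scrX=K\times\CS_e\times E,\qquad \CS_e=e+\fk^f.\]
Here $E$ is a symplectic $H$-module, which is zero unless $H=K$. On the dual
side, $\scrX^\vee=\sg_{\bar1}$ is the odd part of a Lie superalgebra $\sg$, and
$G^\vee$ has Lie algebra $\sg_{\bar0}$. (The superalgebra $D(2,1;\alpha)$ needs
no row of its own, since it gives the same symplectic representation as
$\osp(4|2)$.)

We choose maximal tori $T_H\subset T_K$ and put $T=T_K\times T_H$. Let
$\eps_1,\ldots,\eps_r$ be the standard basis of cocharacters of $T_H$. Viewed in
$\ft_K$, they lie in a single orbit $\Omega$ of the Weyl group of $K$. This
orbit is given in the last column, where $\delta_1,\delta_2,\ldots$ is the
standard basis of $\ft_K$.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
$K\supset H$ & type of $e$; $E$ if nonzero & $\sg$ & $\Omega$\\ \hline
$\GL(N)\supset\GL(N)$ & $0$; $T^*\BC^N$ & $\fgl(N|N)$ & $\delta_j$\\
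$\GL(N)\supset\GL(M)$, $M<N$ & $(N-M,1^M)$ & $\fgl(M|N)$ & $\delta_j$\\ \hline
$\Sp(2n)\supset\Sp(2n)$ & $0$; $\BC^{2n}$ & $\osp(2n+1|2n)$ & $\pm\delta_j$\\
$\Sp(2n)\supset\Sp(2m)$, $m<n$ & $(2n-2m,1^{2m})$ & $\osp(2m+1|2n)$
  & $\pm\delta_j$\\
$\Sp(2n)\supset\Sp(2m)$, $m<n$ & $(2n-2m,1^{2m})$ & $\osp(2n+1|2m)$
  & $\pm\delta_j$\\
$\SO(2n+1)\supset\SO(2m)$, $m\le n$ & $(2n+1-2m,1^{2m})$ & $\osp(2m|2n)$
  & $\pm\delta_j$\\
$\SO(2n)\supset\SO(2m+1)$, $m<n$ & $(2n-1-2m,1^{2m+1})$ & $\osp(2n|2m)$
  & $\pm\delta_j$\\ \hline
$\mathrm{PSp}(6)\supset\mathrm{PGL}(2)$ & $(3,3)$ & $\mathfrak f(4)$
  & $\frac12(\pm\delta_1\pm\delta_2\pm\delta_3)$\\
$\mathrm G_2\supset\mathrm{SL}(2)$ & short root vector & $\fg(3)$
  & short coroots\\ \hline
\end{tabular}
\medskip
\caption{The dual pairs}
\label{tab}
\end{table}

\begin{defn}
Let $\Gamma=\Omega\times\{\eps_1,\ldots,\eps_r\}\subset\ft_K\oplus\ft_H=\ft$.
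A {\em placement} is a subset $A=\{(\beta_i,\eps_i):i\in I\}\subset\Gamma$,
where $I\subset\{1,\ldots,r\}$ and the family $(\beta_i)_{i\in I}$ is linearly
independent. We write $\fP$ for the set of placements.
\end{defn}

The span $\langle A\rangle\subset\ft$ is the graph of the injective linear map
$\eps_i\mapsto\beta_i$, $i\in I$. Hence it determines $A$, and it meets $\ft_K$
and $\ft_H$ trivially.

In the general linear rows, $\fP$ is the set $\fR_{M,N}$ of non-attacking rook
placements on an $M\times N$ board. In the orthosymplectic rows, it is the set
$\fR^\pm_{m,n}$ of such placements on an $m\times n$ board with a sign attached
to each rook. (If $H=K$, then $M=N$ or $m=n$.) In the last two rows $r=1$, so
$\sharp\fP=1+\sharp\Omega$. The answers in~\cite{fgt} are expressed through the
sets $\fM_{M,N}$ of {\em mazes} and $\fM^\iota_{M,N}$ of centrally symmetric
mazes, which we recall in~\S\ref{mazes}.

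\begin{thm}
\label{main}
For every row of Table~\ref{tab}, the subvarieties $\Lambda_\scrX$ and
$\Lambda_{\scrX^\vee}$ are Lagrangian, and there are bijections
$\Irr\Lambda_\scrX\simeq\fP\simeq\Irr\Lambda_{\scrX^\vee}$. Moreover:

\textup{(a)} In the general linear rows, $\fP=\fR_{M,N}\simeq\fM_{M,N}$.

\textup{(b)} In the orthosymplectic rows,
$\fP\simeq\fM^\iota_{2m,2n}\simeq\fM^\iota_{2m+1,2n}\simeq\fM^\iota_{2m,2n+1}$,
and these sets have $\sum_k2^kk!\binom mk\binom nk$ elements.

\textup{(c)} We have $\sharp\fP=9$ for $\mathfrak f(4)$, and $\sharp\fP=7$ for
$\fg(3)$.
\end{thm}

This contains~\cite[Table 1 and Propositions 3.1.1, 4.1.1, 5.1.1]{fgt}.

\subsection{Orbits and subtori}
Like~\cite{fgt}, we view the components as twisted conormal bundles to the
relevant $B$-orbits in the base of a polarization. In {\em loc.\ cit.}\ the
components are then enumerated family by family. For $\fgl(M|N)$ this uses
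colored permutations. For $\osp$ it uses explicit double coset representatives,
a comparison of several polarizations, and folding. For $\mathfrak f(4)$ it uses
Schubert cells, a classification of nilpotent orbits, and tables of Springer
fibers.

We replace these arguments by one lemma. The relevant orbits whose stabilizers
have a given torus part $S\subset T$ are detected by the $S$-fixed points in a
single fiber $\mu^{-1}(\lambda)$, with $\lambda$ generic in $\fs^\perp$
(Lemma~\ref{key}). On the linear side these fixed points are found from the
identity $[[x,x],x]=0$. On the slice they are found by partial fractions, or by
counting degrees in the two exceptional rows. The subspaces $\fs$ that occur are
the spans $\langle A\rangle$ for $\scrX$, and their annihilators for
$\scrX^\vee$. Mazes are needed only to match our answer with that of~\cite{fgt}.

The torus part of a stabilizer is a familiar invariant of Borel orbits, see
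F.~Knop~\cite{kn} and N.~Ressayre~\cite{r}. The link between orbits of maximal
rank and general fibers of the moment map goes back to~\cite{kn}. The closest
construction we know is that of F.~Shi~\cite{sh}, who expresses periods of
Deligne--Lusztig characters through twisted cotangent bundles of torus fixed
loci. Placements turn out to be sets of pairwise orthogonal isotropic roots of
$\sg$. Such sets describe the self-commuting cone of $\sg$~\cite{ds}, and sets
of orthogonal roots index the Borel orbits in abelian ideals~\cite{p}. The
partial fraction computation is classical in Gelfand--Zeitlin theory,
cf.~\cite{kw}.

Later work on the conjectures of~\cite{fgt} mostly concerns Weyl group actions,
which we do not consider. The linear side is studied through Springer theory
in~\cite{mqyz} for $\fgl(M|N)$ and $\osp(2m|2n)$. The two Weyl group modules are
compared in~\cite{bft}, under assumptions that include the local conjecture
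of~\cite{bzsv}, and in~\cite{ks} for the first row of Table~\ref{tab}. The
latter paper also predicts, in the cotangent case, that dual orbits have
complementary ranks. Our bijection has this property.

\section{Generalities}

\subsection{Relevant orbits and torus fixed points}
\label{general}
In this section $G$ is any connected reductive group, $B=TU$ is a Borel
subgroup, and $(\scrX,\omega,\mu)$ is a smooth hamiltonian $G$-variety. We
extend the elements of $\ft^*$ to $\fg$ by zero on the root spaces. We say that
$\mu$ is {\em normalized} if $\mu(x)$ vanishes on the stabilizer $\fg_x$ for
every $x\in\scrX$.

\begin{defn}
A {\em $B$-polarization} of $\scrX$ is a structure of a $B$-equivariant
$T^*\scrY$-torsor $p\colon\scrX\to\scrY$ over a smooth irreducible $B$-variety,
such that the fibers of $p$ are isotropic and
\begin{equation}
\label{affine}
\langle\mu(x+\xi)-\mu(x),\eta\rangle=\langle\xi,\eta.y\rangle
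\qquad(y=p(x),\ \xi\in T^*_y\scrY,\ \eta\in\fb).
\end{equation}
\end{defn}

Assume that $\mu$ is normalized, and fix a $B$-polarization. By~\eqref{affine},
the functional $\psi_y=\mu(x)|_{\fb_y}$ depends only on $y=p(x)$. For
$\lambda\in\ft^*$ put
\[\Lambda^\lambda_y=p^{-1}(y)\cap\mu^{-1}(\lambda+\fb^\perp).\]
Again by~\eqref{affine}, this set is nonempty iff $\psi_y=\lambda|_{\fb_y}$, and
then it is an affine space over the conormal space $(\fb.y)^\perp$. The group
$B_y$ acts on it by affine transformations, so every torus in $B_y$ has a fixed
point there.

An orbit $\BO=B.y$ is {\em relevant} if $\psi_y=0$. Its {\em type} $S_\BO$ is
the identity component of the image of $B_y$ in $B/U=T$. This subtorus does not
depend on $y\in\BO$, and any maximal torus of $B_y$ maps isomorphically onto it.

Given a subtorus $S\subset T$, we call $\lambda\in\ft^*$ {\em $S$-generic} if
the cocharacters of $T$ killed by $\lambda$ are exactly those of $S$. Such
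$\lambda$ form the complement of countably many hyperplanes in $\fs^\perp$, so
they exist.

\begin{lem}
\label{key}
Let $\lambda$ be $S$-generic. A $B$-orbit $\BO\subset\scrY$ is relevant of type
$S$ iff it meets $p(\mu^{-1}(\lambda)^S)$.
\end{lem}

\begin{proof}
Let $\BO$ be relevant of type $S$. Conjugating a maximal torus of a stabilizer
into $T$, we find $y\in\BO$ fixed by $S$. We have $\lambda|_{\fb_y}=0=\psi_y$,
so $\Lambda_y^\lambda$ is nonempty and contains an $S$-fixed point $x$. Then
$\mu(x)\in\lambda+(\fb^\perp)^S$. If a root $\alpha$ is trivial on $S$, then
$\alpha^\vee$ is not a cocharacter of $S$, so $\lambda(\alpha^\vee)\ne0$. Hence
the orbit of $\lambda$ under the centralizer $U^S$ is open in
$\lambda+(\fb^\perp)^S$. It is also closed, since $U^S$ is unipotent. Therefore
a $U^S$-translate of $x$ lies in $\mu^{-1}(\lambda)^S$.

Conversely, let $y\in\BO\cap p(\mu^{-1}(\lambda)^S)$. Then $S\subset S_\BO$, and
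$\Lambda^\lambda_y$ is nonempty. A maximal torus of $B_y$ fixes a point of
$\Lambda_y^\lambda$. Since $\mu$ is normalized, $\lambda$ kills the Lie algebra
of this torus, and hence that of its image $S_\BO$. By genericity $S_\BO=S$, and
so $\psi_y=\lambda|_{\fb_y}=0$.
\end{proof}

\begin{prop}
\label{count}
Let $\Sigma$ be a finite set of subtori of $T$. Suppose that, for every subtorus
$S$ and every $S$-generic $\lambda$, the set $\mu^{-1}(\lambda)^S$ is a single
$T$-orbit if $S\in\Sigma$, and is empty otherwise. Then $\Lambda_\scrX$ is
Lagrangian, and the type defines a bijection $\Irr\Lambda_\scrX\simeq\Sigma$.
\end{prop}

\begin{proof}
By Lemma~\ref{key}, $\BO\mapsto S_\BO$ is a bijection from the set of relevant
orbits onto $\Sigma$. Thus $\Lambda_\scrX$ is a finite disjoint union of the
locally closed subsets
$\Lambda_\BO=\Lambda_\scrX\cap p^{-1}(\BO)\simeq B\times^{B_y}\Lambda^0_y$, with
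$\BO=B.y$ relevant. Each is smooth and irreducible of dimension
$\dim\scrY=\frac12\dim\scrX$, so their closures are the irreducible components.
For $x\in\Lambda^0_y$ we have $T_x\Lambda_\BO=\fb.x+T_x\Lambda^0_y$. The second
summand is isotropic. The first is $\omega$-orthogonal to all of
$T_x\Lambda_\BO$, because the hamiltonians of $\fb$ vanish on $\Lambda_\BO$.
Hence $\Lambda_\BO$ is Lagrangian.
\end{proof}

\subsection{Symplectic representations}
\label{reps}
Let $E$ be a symplectic $G$-module. Its moment map
$\langle\mu_E(x),\eta\rangle=\frac12\omega(\eta x,x)$ is clearly normalized. By
the Borel fixed point theorem there is a $B$-stable Lagrangian subspace
$E_+\subset E$, and $\omega$ identifies it with $(E/E_+)^*$. For $\xi\in E_+$
and $\eta\in\fb$ we have $\omega(\eta\xi,\xi)=0$, whence
$\langle\mu_E(x+\xi)-\mu_E(x),\eta\rangle=\omega(\eta x,\xi)$. So $E\to E/E_+$
is a $B$-polarization, cf.~\cite[Remark 4.3.2]{fgt}.

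\section{Linear side}

\subsection{Setup}
We return to Table~\ref{tab}. We have $\sg_{\bar0}=\fk^\vee\oplus\fh^\vee$,
where the summands have the ranks of $K$ and $H$. The odd part is the tensor
product of a $\fk^\vee$-module $V$ and an $\fh^\vee$-module $V'$, plus the dual
of this product in the case of $\fgl$. Let $T^\vee\subset G^\vee$ be a maximal
torus. We identify $(\ft^\vee)^*$ with $\ft_K\oplus\ft_H$ so that the nonzero
weights of $V$ form $\Omega$, and those of $V'$ are the $\eps_i$ for $\fgl$ and
the $\pm\eps_i$ otherwise. We use the following facts about the root
systems~\cite[\S2.5]{kac}.

(i) The odd part is a sum of one-dimensional root spaces. The isotropic odd
roots form $\Gamma\cup-\Gamma$. Every even root lies in $\ft_K$ or in $\ft_H$.

(ii) The nondegenerate invariant form of $\sg$ restricts to $\omega$ on
$\sg_{\bar1}$. On $\ft_K\oplus\ft_H$ it induces the difference
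$(\ ,\ )_K-(\ ,\ )_H$ of two rational Euclidean forms. For these forms the
$\eps_i$ are orthonormal, $\Omega$ consists of unit vectors, and the $\delta_j$
are orthogonal.

Consider two elements $(\beta,\eps_i)$ and $(\beta',\eps_k)$ of $\Gamma$. If
$i=k$, they are orthogonal iff $(\beta,\beta')_K=1$, that is, iff they coincide.
If $i\ne k$, we are in a general linear or orthosymplectic row, and they are
orthogonal iff $\beta\ne\pm\beta'$. Thus {\em the placements are exactly the
subsets of $\Gamma$ consisting of pairwise orthogonal roots}.

We use the form to identify $\sg_{\bar0}$ and $\ft^\vee$ with their duals. Then
the moment map is $\mu^\vee(x)=\frac12[x,x]$. For $A\in\fP$, let
$S^\vee_A\subset T^\vee$ be the subtorus with Lie algebra $A^\perp$.

\begin{prop}
\label{linear}
The subvariety $\Lambda_{\scrX^\vee}$ is Lagrangian, and the type defines a
bijection $\Irr\Lambda_{\scrX^\vee}\simeq\{S^\vee_A:A\in\fP\}\simeq\fP$.
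\end{prop}

The proof is given in the next subsection.

\subsection{Isotropic roots}
By~\S\ref{reps}, it suffices to check the hypothesis of
Proposition~\ref{count}. Let $S\subset T^\vee$ be a subtorus, let $\lambda$ be
$S$-generic, and put $F=(\mu^\vee)^{-1}(\lambda)^S$.

Let $x\in F$, and let $\alpha$ be a root occurring in $x$. The Jacobi identity
gives $[\lambda,x]=\frac12[[x,x],x]=0$, so $(\lambda,\alpha)=0$. Since $\alpha$
is rational, genericity gives $\alpha\in\fs$. On the other hand
$\alpha\perp\fs$, since $S$ fixes $x$. So the roots occurring in $x$ are
isotropic and pairwise orthogonal. Up to signs they form a placement $A$, and
$\fs\subset A^\perp$.

Choose root vectors with $[x_\alpha,x_{-\alpha}]=\alpha$. By (i), the subspace
$\langle A\rangle$ contains no even roots. Therefore
\begin{equation}
\label{bracket}
\mu^\vee\Big(\sum_{\alpha\in A}(u_\alpha x_\alpha+u'_\alpha x_{-\alpha})\Big)
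=\sum_{\alpha\in A}u_\alpha u'_\alpha\,\alpha .
\end{equation}
In particular $\lambda\in\langle A\rangle$, and genericity gives
$A^\perp\subset\fs$. We have shown that $F$ is empty unless $S=S_A^\vee$ for a
(unique) placement $A$, and that in this case only the roots $\pm\alpha$,
$\alpha\in A$, occur in the points of $F$.

Now let $S=S^\vee_A$. Then $\lambda=\sum_{\alpha\in A}c_\alpha\alpha$, with all
$c_\alpha\ne0$ by genericity. By~\eqref{bracket}, $F$ is the product of the
hyperbolas $u_\alpha u'_\alpha=c_\alpha$. This is a single $T^\vee$-orbit,
because $A$ is linearly independent. Proposition~\ref{linear} follows.
\hfill$\Box$

\section{Equivariant slice}

\subsection{Setup}
We identify $\fk$ and $\fh$ with their duals by the trace form $(\ ,\ )$ of the
defining representation of $\fk$. The symplectic form of $K\times\CS_e$ is
restricted from $T^*K=K\times\fk$, see~\cite[\S2]{l}. The action and the moment
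map are
\[(g_1,g_2).(g,s,v)=(g_1gg_2^{-1},\Ad_{g_2}s,g_2v),\qquad
\mu(g,s,v)=(\Ad_gs,-\pi(s,v)),\]
where $\pi\colon\CS_e\times E\to\fh$ is given by
$\pi(s,v)=\on{pr}_\fh(s)-\mu_E(v)$. In other words,
\begin{equation}
\label{moment}
\langle\mu(g,s,v),(\eta_1,\eta_2)\rangle
=(s,\Ad_g^{-1}\eta_1-\eta_2)+\tfrac12\omega(\eta_2v,v).
\end{equation}
Both terms vanish if $(\eta_1,\eta_2)$ stabilizes $(g,s,v)$, so $\mu$ is
normalized. Let $B=B_K\times B_H$ contain $T$. For $A\in\fP$, let $S_A\subset T$
be the subtorus with Lie algebra $\langle A\rangle$.

\begin{prop}
\label{slice}
The variety $\scrX$ has a $B$-polarization, $\Lambda_\scrX$ is Lagrangian, and
the type defines a bijection $\Irr\Lambda_\scrX\simeq\{S_A:A\in\fP\}\simeq\fP$.
\end{prop}

The proof takes up~\S\S\ref{polarization}--\ref{osp}. We will use Kostant's
theorem~\cite{ko}: if $e$ is a regular nilpotent in the Lie algebra $\fl$ of a
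connected reductive group $L$, then the {\em Kostant section} $e+\fl^f$ maps
isomorphically onto $\fl/\!\!/L$.

\subsection{Polarization}
\label{polarization}
A product of $B$-polarizations is a $B$-polarization, so by~\S\ref{reps} we may
ignore $E$. Let $\fk=\bigoplus\fk_j$ be the grading by $\on{ad}h$. The form
$(e,[\ ,\ ])$ makes $\fk_{-1}$ a symplectic $H$-module. Choose a $B_H$-stable
Lagrangian $\ell\subset\fk_{-1}$, and let $U_e\subset K$ be the unipotent group
with Lie algebra $\fu_e=\ell\oplus\fk_{\le-2}$. By~\cite[Lemma 2.1]{gg}, the
adjoint action gives an isomorphism $U_e\times\CS_e\to e+\fu_e^\perp$. Hence the
natural map
\[K\times\CS_e\longrightarrow K\times^{U_e}(e+\fu_e^\perp)\]
is a $B$-equivariant symplectic isomorphism onto a hamiltonian reduction of
$T^*K$. The target is a torsor over $T^*\scrY=K\times^{U_e}\fu_e^\perp$, where
$\scrY=K/U_e$. Its fibers are isotropic, since they are images of subsets of the
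fibers of $T^*K$.

For $\eta_2\in\fb_H$, the function $s\mapsto(s,\eta_2)$ on $e+\fu_e^\perp$ is
$U_e$-invariant. Indeed, for $u\in\fu_e$ we have
$([u,s],\eta_2)=(s,[\eta_2,u])=(e,[\eta_2,u])=0$. So for
$(\eta_1,\eta_2)\in\fb$, formula~\eqref{moment} remains valid for all
$s\in e+\fu_e^\perp$. This gives~\eqref{affine}.

\subsection{Fibers of the moment map}
Suppose that $a\in\ft_K$ and $b\in\ft_H$ are orthogonal to no nonzero
cocharacter of $T_K$ and $T_H$ respectively. In particular $a$ is regular, so
its centralizer is $T_K$, and its orbit is a fiber of $\fk\to\fk/\!\!/K$. Put
\[\Phi=\{(s,v)\in\CS_e\times E:\ \pi(s,v)=b,\ s\in\Ad_Ka\}.\]

\begin{lem}
\label{fiber}
We have $\Phi\simeq\prod_{i=1}^r\{(u_i,u'_i)\in\BC^2:u_iu'_i=c_i\}$ for certain
constants $c_i$. The $i$-th factor of $T_H=\BG_m^r$ acts on $u_i,u'_i$ with
opposite nonzero weights, and fixes the other coordinates. Moreover, $c_i=0$ iff
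$(a,\beta)=(b,\eps_i)$ for some $\beta\in\Omega$.
\end{lem}

We check the lemma in~\S\S\ref{exceptional}--\ref{osp}. Let us first deduce the
proposition from it.

\begin{proof}[Proof of Proposition~\ref{slice}]
We verify the hypothesis of Proposition~\ref{count}. Let $\lambda=(a,-b)$ be
$S$-generic, and put $F=\mu^{-1}(\lambda)^S$. Each of $K$ and $H$ acts freely on
$\scrX$. So if $\fs$ meets $\ft_K$ or $\ft_H$ nontrivially, then $F$ is empty,
and $S$ is not among the $S_A$.

Otherwise $a,b$ satisfy the assumption of Lemma~\ref{fiber}, and
$A=\Gamma\cap\fs$ is a placement. By the lemma and genericity, its index set is
$I=\{i:c_i=0\}$. We have $S_A\subset S$, and $S$ comes from a placement iff
$S=S_A$, that is, iff $\dim S=\sharp I$.

The fibers of the projection $\mu^{-1}(\lambda)\to\Phi$ are free $T_K$-orbits.
So the $T$-orbits in $\mu^{-1}(\lambda)$ correspond to the $T_H$-orbits in
$\Phi$, with isomorphic stabilizers. By the lemma, these stabilizers have
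dimension at most $\sharp I$. Equality holds on exactly one orbit $O$, given by
$u_i=u'_i=0$ for $i\in I$. Thus $F$ is empty if $\dim S>\sharp I$, and
$F\subset O$ if $\dim S=\sharp I$. In the latter case, the identity component of
the stabilizer of a point of $O$ lies in $S$, since $\mu$ is normalized and
$\lambda$ is $S$-generic. It equals $S$ by dimension, so $F=O$.
\end{proof}

\subsection{F(4) and G(3)}
\label{exceptional}
Under $\langle e,h,f\rangle\oplus\fh\simeq\mathfrak{sl}_2\oplus\mathfrak{sl}_2$,
the complement to this subalgebra in $\fk$ is $\BC^5\otimes\BC^3$ for
$\fk=\mathfrak{sp}(6)=\on{Sym}^2(\BC^3\otimes\BC^2)$, and $\BC^4\otimes\BC^2$
for $\fk=\fg_2$. Hence $\fk^f=\fh\oplus\BC f\oplus R$, where
$R=\BC^3\subset\fk_{-4}$, resp.\ $R=\BC^2\subset\fk_{-3}$. The map $\pi$ is the
projection to $\fh$.

On $\pi^{-1}(\ft_H)$ we use a coordinate $t$ along $\ft_H$, a coordinate $q$
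along $\BC f$, and the weight coordinates $u,u_0,u'$, resp.\ $u,u'$, along $R$.
Give the coordinates along $\fk_{-j}$ the degree $1+j/2$. Thus $\deg t=1$,
$\deg q=2$, and the coordinates along $R$ have degree $3$, resp.\ $5/2$. The
action $s\mapsto z^2\Ad(z^{-h})s$ of $\BG_m$ shows that the basic invariant
$\chi_d\in\BC[\fk]^K$ of degree $d$ restricts to a homogeneous polynomial of
degree $d$. This polynomial is also $T_H$-invariant. So for some constants $k_d$
and polynomials $\varphi_d$ we have
\begin{align*}
\mathfrak{sp}(6)\colon\quad
&\chi_2=k_2q+\varphi_2(t),\quad \chi_4=k_4tu_0+\varphi_4(t,q),\quad
\chi_6=k_6uu'+\varphi_6(t,q,u_0);\\
\fg_2\colon\quad
&\chi_2=k_2q+\varphi_2(t),\quad \chi_6=k_6tuu'+\varphi_6(t,q).
\end{align*}

A point $s$ with $tu\ne0$ has finite stabilizer in $H$, so $(1,s)\in\scrX$ has
finite stabilizer in $G$, and $\mu$ is submersive there. The image of $\mu$ is
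therefore dense and $G$-stable, and so it contains a dense subset of $\ft^*$. It
follows that $t$ and the $\chi_d$ are algebraically independent on
$\pi^{-1}(\ft_H)$. In view of the displayed formulas, this forces all
$k_d\ne0$. Now $\pi(s)=b$ fixes $t\ne0$, and the equations $\chi_d(s)=\chi_d(a)$
successively fix $q$, then $u_0$ (if present), and then the product $uu'=c_1$.
This is the required description of $\Phi$.

Finally, $c_1=0$ iff $\Phi$ contains a $T_H$-fixed point. Let $L$ be the
centralizer of $T_H$ in $K$. The space $\CS_e^{T_H}=e+\fl^f$ has dimension $3$,
resp.\ $2$, which is the rank of $L$. So it is a Kostant section of $\fl$. The
elements of $\fl\cap\Ad_Ka$ are the $L$-conjugates of the $w^{-1}a$, with $w$ in
the Weyl group of $K$. For each $w$ the section contains one such conjugate $s$.
We have $\pi(s)\in\ft_H$ and $(\pi(s),\eps_1)=(s,\eps_1)=(a,w\eps_1)$, since
$\eps_1$ is central in $\fl$. Thus $\pi(s)=b$ iff $(a,w\eps_1)=(b,\eps_1)$, as
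claimed.

\subsection{GL($M|N$)}
\label{gl}
Put $d=N-M$, and first assume $d>0$. Write $\BC^N=\BC^M\oplus\BC^d$, with $e$
the upper triangular Jordan block on $\BC^d$ and $f$ lower triangular. Then
$\pi^{-1}(b)$ consists of the matrices
\[s=\begin{pmatrix}b&X\\ Y&C\end{pmatrix}.\]
Here $X$ vanishes outside its first column $v$, and $Y$ vanishes outside its
last row $v^*$. The block $C$ runs over the Kostant section $e+\BC[f]$ of
$\fgl(d)$, so $C\mapsto P(z)=\det(z-C)$ is a bijection onto the monic
polynomials of degree $d$. The Schur complement of $z-b$ in $z-s$ is obtained
from $z-C$ by subtracting $v^*(z-b)^{-1}v$ from the entry $(d,1)$. The cofactor
of this entry is $1$. Therefore
\begin{equation}
\label{fractions}
\frac{\det(z-s)}{\det(z-b)}=P(z)-\sum_i\frac{v_iv_i^*}{z-b_i},
\end{equation}
where the $b_i$ are the diagonal entries of $b$. If $d=0$, then $\pi^{-1}(b)$ is
parametrized by $(v,v^*)\in E$, with $s=b+vv^*$, and~\eqref{fractions} holds
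with $P=1$.

A point lies in $\Phi$ iff~\eqref{fractions} equals $Q(z)=\det(z-a)/\det(z-b)$.
The $b_i$ are distinct. So this means that $P$ is the polynomial part of $Q$,
and that
\begin{equation}
\label{residues}
v_iv^*_i=c_i:=-\on{Res}_{z=b_i}Q(z),\qquad i=1,\ldots,r.
\end{equation}
The residue vanishes iff $b_i$ is an eigenvalue of $a$, that is, iff
$(b,\eps_i)=(a,\delta_j)$ for some $j$. This proves Lemma~\ref{fiber} in the
general linear rows.

\subsection{Orthosymplectic}
\label{osp}
Let $\BC^N$ and $\BC^M$ be the vector representations of $K$ and $H$. The
decomposition $\BC^N=\BC^M\oplus\BC^d$ is now orthogonal, and $\CS_e$ is the
intersection of $\fk$ with the slice of~\S\ref{gl}. So~\eqref{fractions} still
holds, with two restrictions on the parameters. First, $C$ runs over the Kostant
section of $\mathfrak{sp}(d)$, or of $\mathfrak{so}(d)$ with $d$ odd. Thus
$C\mapsto P$ is a bijection onto the monic polynomials of degree $d$ with
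$P(-z)=(-1)^dP(z)$. Second, $-Y$ is adjoint to $X$. Thus $v$ is arbitrary, and
$v^*$ is a fixed nonzero multiple of the covector $\langle v,\cdot\rangle$. The
same is true for $d=0$, where $v\in E$ and $\mu_E(v)=vv^*$.

We index a weight basis of $\BC^M$ by $\pm1,\ldots,\pm m$, and also by $0$ if
$M$ is odd. The eigenvalues of $b$ are distinct and satisfy $b_{-i}=-b_i$. The
coordinate $v_i^*$ is a nonzero multiple of $v_{-i}$. Both~\eqref{fractions} and
$Q$ get multiplied by $(-1)^d$ under $z\mapsto-z$, so their residues at $-b_i$
agree once those at $b_i$ do.

If $M$ is even, the coefficients of the characteristic polynomial generate
$\BC[\fk]^K$. Then $\Phi$ is again obtained by fixing $P$ and
imposing~\eqref{residues}, with $r=m$.

If $M$ is odd, then $K=\SO(2n)$. There is one more coordinate $v_0$, and one
more invariant, the Pfaffian. Multiplying~\eqref{fractions} by $\det(z-b)$ and
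setting $z=0$, we see that on the affine space $\pi^{-1}(b)$ the function
$\det s$ is a nonzero constant multiple of $v_0^2$. So $\on{Pf}s$ is a nonzero
constant multiple of $v_0$. Hence the equation $\on{Pf}s=\on{Pf}a$ fixes $v_0$.
It also implies $\det s=\det a$, which is the equality of the residues at $0$.
The remaining equations fix $P$ and impose~\eqref{residues} as before.

In both cases $b_i\ne0$ for $1\le i\le m$, so $b_i$ is an eigenvalue of $a$ iff
$(b,\eps_i)=(a,\pm\delta_j)$ for some $j$ and some sign. Lemma~\ref{fiber} and
Proposition~\ref{slice} are proved. \hfill$\Box$

\section{Rooks and mazes}
\label{mazes}

\subsection{Setup}
Propositions~\ref{linear} and~\ref{slice}, together with the description of
$\fP$ in~\S\ref{statement}, give all of Theorem~\ref{main} except the comparison
with mazes. We recall~\cite[Definition 4.2.1]{fgt}. Take a board with $M$ rows
and $N$ columns. A {\em wall} is a broken line which runs from boundary to
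boundary along the midlines of rows and columns, moving only right and up. A
corner is marked x if its two segments extend to the left and upwards, and o if
they extend to the right and downwards. A {\em maze} is a family of disjoint
walls having exactly one horizontal segment in each row and exactly one vertical
segment in each column. The mazes form the set $\fM_{M,N}$, and those preserved
by the half-turn of the board form $\fM_{M,N}^\iota$.

\begin{prop}
\label{maze count}
For all $M,N,m,n$ there are bijections $\fM_{M,N}\simeq\fR_{M,N}$ and
\[\fM^\iota_{2m,2n}\simeq\fM^\iota_{2m+1,2n}\simeq\fM^\iota_{2m,2n+1}
\simeq\fR^\pm_{m,n}.\]
\end{prop}

The proof below is a form of Viennot's shadow line construction~\cite{v}. The
idea of cutting the board in two is taken from~\cite[\S4.2]{fgt}.

\subsection{Partial mazes}
In a {\em partial maze} we allow some rows to contain no horizontal segment. Let
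$I$ be the set of rows whose segment reaches the right edge, and let $J$ be the
set of rows containing an x. The rows containing a segment form $I\sqcup J$.

\begin{lem}
\label{partial}
Recording the positions of the \textup{x}'s and the set $I$ gives a bijection
from partial mazes to pairs consisting of a rook placement and a set of
rook-free rows.
\end{lem}

\begin{proof}
We rebuild the walls from right to left. The vertical segment of the last column
must start at the rook of that column, or at the bottom edge if there is no
rook. It cannot cross a segment entering from the right, and it can end inside
the board only by joining such a segment. So it must go up to the first row of
$I$ that it meets and end there in an o, or reach the top edge if it meets none.
The segments in the other rows of $I$, and the one starting at the rook,
continue to the left. None of these rows has a rook further left, so we can
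repeat the step. A row whose segment has ended has no rook further left either,
so it gets no second segment. Thus exactly one partial maze has the given data.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{maze count}]
A partial maze is a maze iff $I$ consists of all the rook-free rows. This gives
$\fM_{M,N}\simeq\fR_{M,N}$.

Let $M=2m$ or $2m+1$. Label the rows symmetrically by $\pm1,\ldots,\pm m$, with
$0$ for the middle row if there is one. A centrally symmetric $M\times2n$ maze
is determined by its left half, which is a partial $M\times n$ maze. A partial
maze and its image under the half-turn fit together into a maze iff $I=-I$ and
every other row lies in exactly one of $J$ and $-J$. Equivalently,
$J\cap-J=\emptyset$ and $I$ is the complement of $J\cup-J$. By
Lemma~\ref{partial}, $\fM^\iota_{M,2n}$ is in bijection with the rook placements
on the $M\times n$ board such that $J\cap-J=\emptyset$. Moving each rook from
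its row $\pm i$ to the row $i$, and recording the sign, identifies these with
$\fR^\pm_{m,n}$.

Finally, transposition of the board preserves mazes and central symmetry. Hence
$\fM^\iota_{2m,2n+1}\simeq\fM^\iota_{2n+1,2m}\simeq\fR^\pm_{n,m}
\simeq\fR^\pm_{m,n}$. This proves the proposition, and with it
Theorem~\ref{main}.
\end{proof}

\end{document}
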